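\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Hr}{\dot H^1_{\mathrm{rad}}}
\newcommand{\ep}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\LR}[1]{\langle #1\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Energy-critical NLS above the ground state]
{A short proof of the Nakanishi--Roy theorem\\ for the energy-critical Schr\"odinger equation\\ with radial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakanishi and Roy classified the radial solutions of the focusing quintic Schr\"odinger equation on $\R^3$ whose energy exceeds that of the ground states by less than $\ep^2$. Such a solution visits a certain set, lying within $O(\ep)$ of the ground states, during at most one interval of time. Outside that interval a sign decides between scattering and blow-up. We give a short proof of this theorem. The main step is a single virial estimate, common to both signs, which bounds the duration of any excursion from the ground states. The proof needs no modulation equations, unstable eigenfunctions, ejection lemma or critical element. It also gives blow-up without the assumption of finite mass.
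\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We study the focusing energy-critical Schr\"odinger equation
\begin{equation}\label{NLS}
 i\p_tu-\Delta u=|u|^4u,\qquad u(0)=u_0\in\Hr,
\end{equation}
where $\Hr$ is the space of complex-valued radial functions in $\dot H^1(\R^3)$. Each $u_0$ generates a unique strong solution on a maximal interval $I(u)=(-T_-(u),T_+(u))$; see \cite{CW,KM}. The energy
\[
 E(u)=\frac12\int_{\R^3}|\nabla u|^2\,dx-\frac16\int_{\R^3}|u|^6\,dx
\]
is conserved. The ground states are the stationary solutions
\[
 W_{\theta,\sigma}(x)=e^{i\theta}e^{\sigma/2}W(e^\sigma x),\qquad W(x)=(1+|x|^2/3)^{-1/2},\qquad \theta,\sigma\in\R .
\]
We write $\cW$ for the set of all of them, $d_\cW$ for the $\dot H^1$ distance to $\cW$, and $B_\delta(\cW)=\{f\in\Hr\mid d_\cW(f)<\delta\}$. We say that $u$ scatters as $t\to\pm\infty$ if $T_\pm(u)=\infty$ and $e^{it\Delta}u(t)$ converges in $\dot H^1$ in that limit.

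Up to the energy $E(W)$, the radial dynamics is as follows.
\begin{itemize}
\item For $E(u)<E(W)$, Kenig and Merle \cite{KM} proved scattering when $\|\nabla u_0\|_2<\|\nabla W\|_2$, and blow-up when $\|\nabla u_0\|_2>\|\nabla W\|_2$ and $u_0\in L^2$.
\item For $E(u)=E(W)$, Duyckaerts and Merle \cite{DM} obtained the same conclusions, except for special solutions $W^\pm$ which converge to $W$ in one time direction.
\item Ma, Miao, Yang, Zhang and Zheng \cite{MMYZZ} recently removed the condition $u_0\in L^2$ from both results.
\end{itemize}
Nakanishi and Roy \cite{NR} went beyond $E(W)$. To state their theorem, put
\begin{gather*}
 \cH^\ep=\{f\in\Hr\mid E(f)<E(W)+\ep^2\},\\
 \cS_\pm=\{u_0\in\Hr\mid u\text{ scatters as }t\to\pm\infty\},\qquad
 \cB_\pm=\{u_0\in\Hr\mid T_\pm(u)<\infty\}.
\end{gather*}

\begin{thm}\label{main}
There are absolute constants $\ep_\star\in(0,1)$ and $C>0$ such that the following holds for every $\ep\in(0,\ep_\star]$. One can find a relatively closed subset $\cX_\ep$ of $\cH^\ep$ with $\cW\subset\cX_\ep\subset B_{C\ep}(\cW)$, and a continuous map $\Theta:\cH^\ep\setminus\cX_\ep\to\{\pm1\}$ whose values do not depend on $\ep$, such that every solution $u$ with $u_0\in\cH^\ep$ has these properties.
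\begin{enumerate}
\item The set $I_0(u)=\{t\in I(u)\mid u(t)\in\cX_\ep\}$ is an interval, possibly empty. Its complement in $I(u)$ is therefore a union of at most two open intervals.
\item If $\Theta(u(t))=+1$ for all $t$ near $\pm T_\pm(u)$, then $u_0\in\cS_\pm$.
\item If $\Theta(u(t))=-1$ for all $t$ near $\pm T_\pm(u)$, then $u_0\in\cB_\pm$.
\end{enumerate}
\end{thm}

This is \cite[Theorem 1.1]{NR}, except that (3) is stated there only for $u_0\in L^2$. Our purpose is to give a simpler proof. The second theorem of \cite{NR} follows quickly from it.

\begin{thm}\label{four}
Let $\ep>0$. Each of $\cS_-\cap\cS_+$, $\cS_-\cap\cB_+$, $\cB_-\cap\cS_+$ and $\cB_-\cap\cB_+$ contains a non-empty open subset of $\cH^\ep$, and hence a non-empty open subset of $\cH^\ep\cap L^2$.
\end{thm}

We now describe the argument and its relation to earlier work. The proof in \cite{NR} follows the scheme of Nakanishi and Schlag \cite{NS1,NS2}; see \cite{GN} for a recent use of that scheme. One modulates the solution near $\cW$, shows that the unstable mode ejects it, and builds a distance function which is convex along the flow. A returning orbit is then split into hyperbolic and variational pieces, whose scales are compared separately for each sign. Scattering is obtained from a critical element.

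We work instead with the single quantity
\begin{equation}\label{defD}
 D(f)=\|W\|_{L^6}^6-\|f\|_{L^6}^6,\qquad\text{and put}\qquad \Theta=\sign D .
\end{equation}
We do not try to prevent a solution from leaving the slab $|D|\le\ep$ and coming back. We only show that such an \emph{excursion} is short. Suppose that it starts near $W$, and let $M$ be the integral of $|D(u(t))|$ over it. The virial identity, cut off at a radius $R\sim(1+M)^{1/2}$, gives
\[
 M\lesssim \ep R^2\sim\ep(1+M).
\]
Hence $M\lesssim\ep$. Since $|D|\ge\ep$ during the excursion, it lasts for a time $O(1)$. The local theory then keeps the solution within $O(\ep)$ of $W$. So we can take for $\cX_\ep$ the slab together with all excursions from it, and (1) holds by construction.

Several ingredients are borrowed. Measuring the distance to $\cW$ by the defect of a norm, and bounding its time integral by a virial identity whose errors vanish on $\cW$, is the method used in \cite{DM} at the energy $E(W)$. The control of the exterior region by a Hardy norm and its flux is taken from \cite{NR}, and is in the spirit of \cite{OT,MR}. It is also used in \cite{MMYZZ} to prove a no-return property at the energy $E(W)$. Our logarithmic cut-off is a smooth form of the averaging over radii in \cite{NR}. Removing an outgoing wave to lower the energy is Bourgain's idea \cite{B}, which \cite{NR} also uses. We carry it out with one weak limit, as in the first step of Keraani's decomposition \cite{K}. Proving scattering directly from a virial estimate follows Dodson and Murphy \cite{DoM}, who treated a subcritical equation.

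The long-time statements in Proposition \ref{long} are not claimed as new. For scattering under a uniform gap, see \cite[Corollary 5.16]{KM} and \cite{KV,DR}. The exclusion of global radial solutions of infinite mass with uniformly negative virial functional is due to \cite{MMYZZ}. We prove both statements here, since they follow in a few lines from the estimates needed for excursions.

The results quoted without proof for Theorem \ref{main} are listed in Section \ref{S:not}. They are the local theory, the variational properties of $W$, and the scattering theorem strictly below $E(W)$. The proof in \cite{NR} relies on these as well. Our set $\cX_\ep$ is defined differently from the one constructed there, and we do not reprove the ejection rates which \cite{NR} obtains along the way.

Section \ref{S:main} reduces Theorem \ref{main} to four propositions, which are proved in Sections \ref{S:var}--\ref{S:long}. Section \ref{S:four} contains the proof of Theorem \ref{four}.

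\section{Notation}\label{S:not}
All functions are radial, $r=|x|$, and all solutions are maximal. From now on $0<\ep\le1/12$. The constants $c$ and $C$, and those implicit in $\lesssim$ and $O(\cdot)$, are absolute unless we say otherwise. We write
\[
 \|f\|=\|\nabla f\|_{L^2},\quad \|f\|_p=\|f\|_{L^p},\quad \LR{f,g}=\re\int f\bar g\,dx,\quad \|u\|_{S(J)}=\|u\|_{L^{10}(J\times\R^3)} .
\]
Orthogonality and weak convergence refer to $(f,g)=\LR{\nabla f,\nabla g}$. The equation reads $\p_tu=iE'(u)$, where $E'(f)=-\Delta f-|f|^4f\in\dot H^{-1}$. Phase rotation, scaling and the time reversal $u\mapsto\overline{u(-t)}$ preserve the equation, as well as $E$, $D$, $d_\cW$ and the $S$ norm.

Put $K(f)=\|f\|^2-\|f\|_6^6$. Since $\|W\|^2=\|W\|_6^6=3E(W)$, we have
\begin{equation}\label{alg}
\begin{split}
 K(f)&=\tfrac23D(f)+2(E(f)-E(W)),\\
 \|f\|^2&=\|W\|^2-\tfrac13D(f)+2(E(f)-E(W)).
\end{split}
\end{equation}
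In particular $\cH^\ep\cap\{D\ge0\}$ is bounded in $\dot H^1$, and
\begin{equation}\label{size}
 \|f\|^2+\|f\|_6^6+d_\cW(f)^2\lesssim1+|D(f)|\qquad(f\in\cH^\ep).
\end{equation}
We use Hardy's inequality $\|f/r\|_2\le2\|f\|$ freely. Integrating $\p_r|f|^2$ from infinity gives $\sup_{r>R}r|f|^2\lesssim\|f/r\|_{L^2(r>R)}\|f\|$ for $R\ge0$, and so
\begin{equation}\label{GN}
 \|f\|_{L^6(r>R)}^6\le\|r^{1/2}f\|_{L^\infty(r>R)}^4\|f/r\|_{L^2(r>R)}^2\lesssim\|f/r\|_{L^2(r>R)}^4\|f\|^2 .
\end{equation}

We quote the following known facts.

\medskip\noindent
(A) \emph{Sharp Sobolev inequality} (\cite{A,T,L}). One has $\|W\|_6^4\|f\|_6^2\le\|f\|^2$. If $f_n\in\Hr$, $\|f_n\|_6\to\|W\|_6$ and $\limsup\|f_n\|\le\|W\|$, then $d_\cW(f_n)\to0$.

\medskip\noindent
(B) \emph{Non-degeneracy} (\cite{R}, \cite[Section 3.2]{DM}). Let $\Lambda W=W/2+r\p_rW$. The Hessian $\cL h=-\Delta h-5W^4\re h-iW^4\im h$ of $E$ at $W$ annihilates $iW$ and $\Lambda W$. If $h\in\Hr$ is orthogonal to $W$, $iW$ and $\Lambda W$, then $\LR{\cL h,h}\gtrsim\|h\|^2$. These three vectors are mutually orthogonal.

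\medskip\noindent
(C) \emph{Local theory} (\cite[Section 2]{KM}). A free wave $e^{-it\Delta}f$ has norm $O(\|f\|)$ in $S(\R)$ and in $L^6_tL^{18}_x$, and tends to $0$ in $L^6$ as $|t|\to\infty$. A solution has finite $S$ norm on compact subintervals of $I(u)$, and it scatters forward if $\|u\|_{S(0,T_+(u))}<\infty$. For each $M$ there is $c_M>0$ such that $0\in J$, $\|u_0\|\le M$ and $\|e^{-it\Delta}u_0\|_{S(J)}\le c_M$ imply $J\subset I(u)$ and $\|u\|_{S(J)}<1$.

\medskip\noindent
(D) \emph{Stability} (\cite[Theorem 2.14, Remark 2.17]{KM}). For each $M$ there are $c_M,C_M>0$ with the following property. Let $\tilde u$ solve $i\p_t\tilde u-\Delta\tilde u=|\tilde u|^4\tilde u+F$ on an interval $J\ni0$. Put $h=u_0-\tilde u(0)$ and $\gamma=\|\nabla F\|_{L^2(J;L^{6/5})}$. Suppose that
\[
 \|\tilde u\|_{S(J)}+\sup_J\|\tilde u\|+\|h\|\le M,\qquad \|e^{-it\Delta}h\|_{S(J)}+\gamma\le c_M .
\]
Then $J\subset I(u)$, $\|u\|_{S(J)}\le C_M$ and $\sup_J\|u-\tilde u\|\le C_M(\|h\|+\gamma)$. In particular solutions depend continuously on their data, uniformly on compact subintervals of the lifespan. We take $F=0$ except in Section \ref{S:four}.

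\medskip\noindent
(E) \emph{Scattering below $E(W)$} (\cite[Theorem 3.9, Corollary 5.14]{KM}). For each $\delta>0$ there is $M_\delta$ such that a radial solution with $E(u)\le E(W)-\delta$ and $\|u_0\|<\|W\|$ is global, with $\sup_t\|u(t)\|\le\|W\|$ and $\|u\|_{S(\R)}\le M_\delta$.

\section{Proof of the main theorem}\label{S:main}
We state four propositions and deduce the theorem from them. The first, proved in Section \ref{S:var}, says that $|D|$ controls the distance to the ground states. It is a form of the Bianchi--Egnell stability inequality \cite{BE}.

\begin{prop}[Variational estimate]\label{var}
There is an absolute constant $C_V$ such that $d_\cW(f)\le C_V(\ep+|D(f)|)$ for all $f\in\cH^\ep$.
\end{prop}

The second, proved in Section \ref{S:out}, is the only place where (E) is used. It enters the proofs of the remaining two.

\begin{prop}[Removal of an outgoing wave]\label{out}
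There is an absolute constant $\ep_0\in(0,1/12]$ with the following property. Let $u_n$ be solutions in $\cH^{\ep_0}$, and let $a_n\in I(u_n)$ be negative. Suppose that
\[
 D(u_n(0))\ge0,\qquad u_n(0)\to f\text{ in }L^6,\qquad \|u_n\|_{S(a_n,0)}\ge1,
\]
and that either $f=0$ or $a_n\to0$. Then $\liminf_n\|u_n\|_{S(0,T_+(u_n))}<\infty$.
\end{prop}

Given $\ep$ and a solution $u$ in $\cH^\ep$, we call $[a,b]\subset I(u)$ an \emph{excursion} if $|D(u(t))|\ge\ep$ on $[a,b]$, with equality at $a$ and $b$. By Proposition \ref{var}, we can then choose $\theta,\sigma$ with
\begin{equation}\label{start}
 \|u(a)-W_{\theta,\sigma}\|\le3C_V\ep .
\end{equation}
The third proposition, proved in Section \ref{S:one}, is our form of the one-pass lemma.

\begin{prop}[Excursions are short]\label{one}
There are absolute constants $\ep_1,T_*>0$ such that for $\ep\le\ep_1$, every excursion satisfying \eqref{start} has length $b-a\le T_*e^{-2\sigma}$.
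\end{prop}

The last one, proved in Section \ref{S:long}, treats solutions which remain outside the slab.

\begin{prop}[Asymptotic behavior]\label{long}
Let $\ep\le\ep_0$, let $u$ be a solution in $\cH^\ep$, and let $t_0\in I(u)$. If $D(u(t))\ge\ep$ on $[t_0,T_+(u))$, then $u$ scatters as $t\to\infty$. If $D(u(t))\le-\ep$ on $[t_0,T_+(u))$, then $T_+(u)<\infty$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\ep\le\ep_\star$, where $\ep_\star\le\min(\ep_0,\ep_1)$ is a small absolute constant. Define $\cX_\ep$ as the set of $f\in\cH^\ep$ for which the solution with $u(0)=f$ satisfies
\begin{equation}\label{defX}
 |D(u(a))|\le\ep\quad\text{and}\quad|D(u(b))|\le\ep\qquad\text{for some }a\le0\le b\text{ in }I(u).
\end{equation}
Then $I_0(u)$ is the convex hull of $\{t\in I(u)\mid|D(u(t))|\le\ep\}$, so it is an interval. The set $\cX_\ep$ contains $\cH^\ep\cap\{|D|\le\ep\}$, and hence $\cW$. Thus $|D|>\ep$ on $\cH^\ep\setminus\cX_\ep$, and $\Theta=\sign D$ is continuous there and independent of $\ep$. Assertions (2) and (3) follow from Proposition \ref{long} and time reversal.

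We next check that $\cX_\ep\subset B_{C\ep}(\cW)$. More precisely, for $f\in\cX_\ep$ we can choose $a,b$ as in \eqref{defX}, and $\theta,\sigma$, such that
\begin{equation}\label{near}
 \|f-W_{\theta,\sigma}\|<C\ep,\qquad |a|,|b|\le T_*e^{-2\sigma}.
\end{equation}
If $|D(f)|\le\ep$, take $a=b=0$ and use Proposition \ref{var}. Otherwise $0$ lies in an excursion $[a,b]$, and we choose $\theta,\sigma$ as in \eqref{start}. Proposition \ref{one} bounds $b-a$, and so $\|W_{\theta,\sigma}\|_{S(a,b)}\le T_*^{1/10}\|W\|_{10}$. Now (D), applied from time $a$ with $\tilde u=W_{\theta,\sigma}$, gives \eqref{near}.

Finally we show that $\cX_\ep$ is relatively closed. Let $f_n\in\cX_\ep$ converge to $f\in\cH^\ep$. Let $u_n$ and $u$ be the corresponding solutions, and take $a_n,b_n,\theta_n,\sigma_n$ as in \eqref{near}. We may assume $C\ep_\star<\|W\|$. Since $W_{\theta,\sigma}\rightharpoonup0$ as $|\sigma|\to\infty$, the sequence $\sigma_n$ is bounded. Along a subsequence, $(a_n,b_n,e^{i\theta_n},\sigma_n)\to(a,b,e^{i\theta},\sigma)$, and $\|f-W_{\theta,\sigma}\|\le C\ep$. If $\ep_\star$ is small, (D) shows that $I(u)$ contains $\{|t|\le T_*e^{-2\sigma}\}$, and hence $a$ and $b$. By continuous dependence, $u_n(a_n)\to u(a)$ and $u_n(b_n)\to u(b)$. So $f$ satisfies \eqref{defX}.
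\end{proof}

\section{Variational estimate}\label{S:var}
Here we prove Proposition \ref{var}. If it fails, there are $f_n\in\cH^{\ep_n}$ such that
\[
 \ep_n+|D(f_n)|=o(d_n),\qquad d_n=d_\cW(f_n)>0 .
\]
By \eqref{size} the $d_n$ are bounded, so $\ep_n\to0$ and $D(f_n)\to0$. Then \eqref{alg} and (A) give $d_n\to0$. For large $n$ the distance $d_n$ is attained, because $W_{\theta,\sigma}\rightharpoonup0$ as $|\sigma|\to\infty$. By symmetry we may assume that $f_n=W+v_n$ with $\|v_n\|=d_n$. Minimality makes $v_n$ orthogonal to $iW$ and $\Lambda W$.

Write $v_n=\alpha_nW+h_n$ with $\alpha_n\in\R$ and $h_n$ orthogonal to $W$, $iW$ and $\Lambda W$. Since $W^5=-\Delta W$,
\[
 D(f_n)=-6\LR{W^5,v_n}+O(d_n^2)=-6\alpha_n\|W\|^2+O(d_n^2).
\]
Hence $\alpha_n=o(d_n)$. Using $E'(W)=0$ and (B), we get for large $n$
\[
 \ep_n^2>E(f_n)-E(W)=\tfrac12\LR{\cL h_n,h_n}+o(d_n^2)\gtrsim d_n^2 .
\]
This contradicts $\ep_n=o(d_n)$. \qed

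\section{Removal of an outgoing wave}\label{S:out}
Here we prove Proposition \ref{out}. Put $f_n=u_n(0)$. By \eqref{alg},
\begin{equation}\label{kin}
 \|f_n\|^2\le\|W\|^2+2\ep_0^2\le\|W\|^2+1,
\end{equation}
and the same bound holds for the limit $f$. The constants below use only the last bound, so they do not depend on $\ep_0$.

We first find a wave which was concentrated in the past. By (C), we have $\|e^{-it\Delta}f_n\|_{S(a_n,0)}\gtrsim1$. Under either hypothesis, $\|e^{-it\Delta}f\|_{S(a_n,0)}\to0$. So for large $n$, the free wave $z_n=e^{-it\Delta}(f_n-f)$ satisfies
\[
 1\lesssim\|z_n\|_{S(a_n,0)}\le\|z_n\|_{L^6_tL^{18}_x}^{3/5}\sup_{t\le0}\|z_n(t)\|_6^{2/5}\lesssim\sup_{t\le0}\|z_n(t)\|_6^{2/5}.
\]
By the first inequality of \eqref{GN} with $R=0$, there are $t_n\le0$ and $r_n>0$ with $r_n^{1/2}|z_n(t_n,r_n)|\gtrsim1$. Pass to a subsequence along which $r_n^{1/2}z_n(t_n,r_n\,\cdot)\rightharpoonup\varphi$. Evaluation at $r=1$ is a bounded functional on $\Hr$, so $\|\varphi\|\ge c_1$ for an absolute constant $c_1>0$. We fix $\ep_0=\min(c_1/2,1/12)$, and put
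\[
 s_n=-t_n/r_n^2\ge0,\qquad \varphi_n=r_n^{-1/2}(e^{-is_n\Delta}\varphi)(\cdot/r_n).
\]
Since scaling and the free flow are unitary on $\dot H^1$,
\begin{equation}\label{pair}
 (f_n-f,\varphi_n)=\bigl(r_n^{1/2}(f_n-f)(r_n\,\cdot),\,e^{-is_n\Delta}\varphi\bigr)\to\|\varphi\|^2 .
\end{equation}
The function $r_n^{1/2}(f_n-f)(r_n\,\cdot)$ tends to $0$ in $L^6$, hence weakly in $\dot H^1$. So a convergent subsequence of $s_n$ would contradict \eqref{pair}. Therefore $s_n\to\infty$, and
\begin{equation}\label{gone}
 \|\varphi_n\|_6\to0,\qquad\|e^{-it\Delta}\varphi_n\|_{S(0,\infty)}=\|e^{-it\Delta}\varphi\|_{S(s_n,\infty)}\to0 .
\end{equation}

Now we remove this wave. By \eqref{gone}, $\varphi_n\rightharpoonup0$, so \eqref{pair} gives $(f_n,\varphi_n)\to\|\varphi\|^2$. Using \eqref{kin} and \eqref{gone}, we find for large $n$
\begin{align*}
 \|f_n-\varphi_n\|^2&=\|f_n\|^2-\|\varphi\|^2+o(1)<\|W\|^2,\\
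 E(f_n-\varphi_n)&=E(f_n)-\tfrac12\|\varphi\|^2+o(1)\le E(W)-c_1^2/8 .
\end{align*}
By (E), the solutions with data $f_n-\varphi_n$ are global and bounded in $S(\R)\cap L^\infty_t\dot H^1$, uniformly in $n$. By \eqref{gone}, we can apply (D) on $[0,\infty)$ with $h=\varphi_n$. This bounds $\|u_n\|_{S(0,\infty)}$ along the subsequence. \qed

\section{One-pass lemma}\label{S:one}
This section contains the proof of Proposition \ref{one}. The estimates of the first two subsections will be used again in Section \ref{S:long}.

\subsection{Weighted mass}
For $R>0$ let
\[
 m_R(f)=\|f/(R+r)\|_2\le2\|f\| .
\]
For fixed $f$, we have $m_R(f)\to0$ as $R\to\infty$, while $Rm_R(f)$ is nondecreasing in $R$. By \eqref{GN},
\begin{equation}\label{ext}
 \|f\|_{L^6(r>R)}^6\lesssim m_R(f)^4\|f\|^2 .
\end{equation}
If $q$ is real, $|q|\le1/(R+r)$ and $f\in\cH^\ep$, then
\begin{equation}\label{flux}
 \Bigl|\im\int q\bar f\p_rf\,dx\Bigr|\lesssim\min\bigl(m_R(f)\|f\|,\ \ep+|D(f)|\bigr).
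\end{equation}
The first bound is the Cauchy--Schwarz inequality. For the second, this quadratic form is bounded on $\dot H^1$ and vanishes on $\cW$, so it is $O(d+d^2)$ with $d=d_\cW(f)$. We have $d^2\lesssim d+|D(f)|$, trivially if $d\le1$ and by \eqref{size} otherwise. Proposition \ref{var} now gives \eqref{flux}.

For a solution $u$ in $\cH^\ep$, the identity $\p_t|u|^2=2\nabla\cdot\im(\bar u\nabla u)$ gives
\[
 \p_t\,m_R(u)^2=4\im\int(R+r)^{-3}\bar u\p_ru\,dx .
\]
So the two bounds in \eqref{flux} yield
\begin{equation}\label{dm}
 |\p_t\,m_R(u)|\lesssim R^{-2}\|u\|,\qquad|\p_t\,m_R(u)^2|\lesssim R^{-2}(\ep+|D(u)|).
\end{equation}

\subsection{Virial identity}
Fix a smooth $\phi:\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $\eta\in(0,1)$ and $R>0$ put
\[
 \chi(r)=\phi\bigl(\eta\log(r/R)\bigr),\qquad\psi=\chi^2,\qquad V_R(f)=-\frac12\im\int\psi\,r\bar f\p_rf\,dx .
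\]
Then $\chi=1$ for $r\le R$, $\chi=0$ for $r\ge e^{1/\eta}R$, and $|r^k\p_r^k\chi|+|r^k\p_r^k\psi|\lesssim\eta$ for $k=1,2,3$. By \eqref{flux},
\begin{equation}\label{V}
 |V_R(f)|\lesssim e^{2/\eta}R^2\min\bigl(m_R(f)\|f\|,\ \ep+|D(f)|\bigr)\qquad(f\in\cH^\ep).
\end{equation}
The usual localized virial identity (see for instance \cite[Section 3.1]{DM}) reads $\p_tV_R(u)=K_R(u)$, where
\[
 K_R(f)=\int\Bigl[(\psi+r\psi')|\nabla f|^2-\bigl(\psi+\tfrac13r\psi'\bigr)|f|^6-\tfrac14|f|^2\Delta(3\psi+r\psi')\Bigr]dx .
\]
Since $W$ is stationary, $K_R(W)=0$ for all $R$ and $\eta$.

\begin{lem}\label{vir}
Let $f\in\cH^\ep$, and write $D=D(f)$, $d=d_\cW(f)$ and $m=m_R(f)$. With constants independent of $\ep$, $\eta$ and $R$,
\begin{alignat}{2}
 K_R(f)&\le\tfrac12D+C(\eta+m^4)(1+|D|)&\qquad&\text{if }D\le-\ep,\label{K-}\\
 K_R(f)&\ge cD\|f\|_{L^6(r<R)}^2-C\eta&&\text{if }D\ge0,\label{K+}\\
 K_R(f)&=\tfrac23D+O(md+d^2)&&\text{if }d\le1.\label{K0}
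\end{alignat}
\end{lem}

\begin{proof}
By Hardy's inequality and \eqref{size},
\begin{equation}\label{Kmain}
 K_R(f)=\int\chi^2\bigl(|\nabla f|^2-|f|^6\bigr)dx+O\bigl(\eta(1+|D|)\bigr).
\end{equation}
The integral is at most $K(f)+\|f\|_{L^6(r>R)}^6$. If $D\le-\ep$, then $K(f)\le\frac23D+2\ep^2\le\frac12D$ by \eqref{alg} and $\ep\le1/12$. Together with \eqref{ext}, this gives \eqref{K-}.

If $D\ge0$, then $D$ and $\|f\|$ are $O(1)$, and $\int\chi^2|\nabla f|^2dx=\|\chi f\|^2+O(\eta)$. By (A) and H\"older's inequality, the integral in \eqref{Kmain} is at least
\[
 \bigl(\|W\|_6^4-\|f\|_6^4\bigr)\|\chi f\|_6^2-C\eta .
\]
Since $\|W\|_6^4-\|f\|_6^4\gtrsim D$, we obtain \eqref{K+}.

For \eqref{K0} we may rotate $f$, and rescale $f$ and $R$ together, so that $f=W+v$ with $\|v\|\le2d$. The functional $K_R-K$ is an integral over $r>R$ of $|\nabla f|^2$, $|f|^6$ and $|f/r|^2$ with uniformly bounded coefficients, and it vanishes at $W$. Expand it in $v$. Since $|\nabla W|\le W/r$ and $W^5\lesssim W/r^2$, the linear term is bounded by a constant times
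\[
 \|W/r\|_{L^2(r>R)}\|v\|\lesssim m_R(W)\,d\lesssim(m+d)d .
\]
The other terms are $O(d^2)$. Finally $K(f)=\frac23D+O(d^2)$, by \eqref{alg} and $E'(W)=0$.
\end{proof}

\subsection{Coercivity along an excursion}
The bound \eqref{K+} is useful only if the solution has not dispersed. The next lemma guarantees this between two visits to $\cW$.

\begin{lem}\label{nodisp}
There is an absolute constant $\nu>0$ such that if $u$ is a solution, $[a,b]\subset I(u)$ and $d_\cW(u(a)),d_\cW(u(b))\le\nu$, then $\|u(t)\|_6\ge\nu$ on $[a,b]$.
\end{lem}

\begin{proof}
Otherwise there are solutions $u_n$ and times $a_n\le0\le b_n$ such that $d_\cW(u_n(a_n))$, $d_\cW(u_n(b_n))$ and $\|u_n(0)\|_6$ all tend to $0$. Then $E(u_n)\to E(W)$, and $D(u_n(0))>0$ for large $n$. After rotation and scaling, $u_n(b_n)\to W$. By (D), $u_n(b_n+\cdot)\to W$ in $C([0,\tau];\dot H^1)$ for every $\tau>0$. Since $\|W\|_{S(0,\infty)}=\infty$, Fatou's lemma gives $\|u_n\|_{S(0,T_+(u_n))}\to\infty$. The same argument at $a_n$ gives $\|u_n\|_{S(-T_-(u_n),0)}\to\infty$. This contradicts Proposition \ref{out} with $f=0$.
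\end{proof}

\begin{lem}\label{coer}
There are absolute constants $\eta,\kappa\in(0,1)$ such that, with this $\eta$ in the definition of $K_R$, for all $R>0$ and $f\in\cH^\ep$,
\[
 |D(f)|\ge\ep,\quad\|f\|_6\ge\nu,\quad m_R(f)\le\eta\quad\Longrightarrow\quad K_R(f)/D(f)\ge\kappa .
\]
\end{lem}

\begin{proof}
Proposition \ref{var} gives $d_\cW(f)\le2C_V|D|$. So by \eqref{K0} there is an absolute $\rho\in(0,1)$ such that $K_R/D\ge1/3$ whenever $|D|\le\rho$ and $\eta\le\rho$. If $D\le-\rho$, then \eqref{K-} gives $K_R/D\ge1/2-C\eta/\rho$. If $D\ge\rho$, then $\|f\|_{L^6(r>R)}^6\lesssim\eta^4$ by \eqref{ext}. For small $\eta$ this implies $\|f\|_{L^6(r<R)}\ge\nu/2$, and \eqref{K+} gives $K_R/D\ge c\nu^2/4-C\eta/\rho$. It suffices to take $\eta$ small in terms of $\rho$ and $\nu$.
\end{proof}

\subsection{Length of an excursion}
We now prove Proposition \ref{one}. Fix $\eta$ and $\kappa$ as in Lemma \ref{coer}. By symmetry we may assume $a=\theta=\sigma=0$. If $2C_V\ep_1\le\nu$, then Proposition \ref{var} and Lemma \ref{nodisp} give $\|u(t)\|_6\ge\nu$ on $[0,b]$. Put
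\[
 M=\int_0^b|D(u(t))|\,dt\ge\ep b,\qquad R^2=A(1+M).
\]
By \eqref{start} and the second bound in \eqref{dm}, for $t\in[0,b]$,
\[
 m_R(u(t))^2\le m_R(u(0))^2+CM/R^2\le\bigl(m_{\sqrt A}(W)+6C_V\ep\bigr)^2+C/A .
\]
This is at most $\eta^2$ if $A$ is a large absolute constant and $\ep_1$ is small. So Lemma \ref{coer} applies on all of $[0,b]$, where $D(u(t))$ has constant sign. Integrate the virial identity and use \eqref{V} at the endpoints, where $|D|=\ep$:
\[
 \kappa M\le|V_R(u(b))-V_R(u(0))|\le Ce^{2/\eta}A\,\ep\,(1+M).
\]
Put $T_*=2Ce^{2/\eta}A/\kappa$, and require $\ep_1\le1/T_*$. Then $M\le\frac12T_*\ep+\frac12M$. Hence $\ep b\le M\le T_*\ep$, that is, $b\le T_*$. \qed

\section{Long-time behavior away from the ground states}\label{S:long}
Here we prove Proposition \ref{long}, taking $t_0=0$. The parameter $\eta$ is free again.

We begin with a decay estimate for a solution in $\cH^\ep$ with $T_+(u)=\infty$. Put $P(T)=\int_0^T\|u(t)\|\,dt$. If $R=R(T)\to\infty$ and $P(T)/R^2$ stays bounded as $T\to\infty$, then
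\begin{equation}\label{tail}
 \sup_{0\le t\le T}m_R(u(t))\to0\qquad(T\to\infty).
\end{equation}
Indeed, for any $B\ge1$, the monotonicity of $Rm_R$ and the first bound in \eqref{dm} give
\[
 m_R(u(t))\le Bm_{BR}(u(t))\le Bm_{BR}(u(0))+\frac{CP(T)}{BR^2}.
\]
Let $T\to\infty$ and then $B\to\infty$.

\subsection{Blow-up}
Suppose that $T_+(u)=\infty$ and $D(u(t))\le-\ep$ for all $t\ge0$. By (A), $P'(t)=\|u(t)\|\ge\|W\|$, so \eqref{tail} applies with $R^2=P(T)$. By \eqref{size}, $\|u\|^2\lesssim1+|D(u)|\le2|D(u)|/\ep$. Fix $\eta$ equal to a small multiple of $\ep$. For large $T$, \eqref{K-} and \eqref{tail} give
\[
 K_R(u(t))\le\tfrac14D(u(t))\le-c\ep\|u(t)\|^2\qquad(0\le t\le T).
\]
Integrating, and using the first bound in \eqref{V} together with \eqref{tail}, we obtain
\[
 Z(T):=\int_0^TP'(t)^2dt\le o(1)\,P(T)\bigl(P'(0)+P'(T)\bigr)\qquad(T\to\infty).
\]
As $P'\ge\|W\|$, it follows that $3Z\le PP'$ for all large $T$. For such $T$,
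\[
 (Z/P^3)'=P'(PP'-3Z)/P^4\ge0 .
\]
Hence $PP'\ge3Z\ge\delta P^3$ for large $T$, with some $\delta>0$ depending on $u$. This says $(1/P)'\le-\delta$ for all large $T$, which is impossible since $1/P>0$.

\subsection{Scattering}
Suppose that $D(u(t))\ge\ep$ on $[0,T_+)$, where $T_+=T_+(u)$. Then $\|u(t)\|\lesssim1$ there. If $T_+=\infty$, put $u_*=0$ and $J_n=[n,2n]$.

If $T_+<\infty$, put $J_n=[T_+-2/n,T_+-1/n]$ for large $n$, and define $u_*$ as follows. The derivative $\p_tu=iE'(u)$ is continuous and bounded in $\dot H^{-1}$, so $\|u(t)-u(s)\|_2^2\lesssim|t-s|$ by interpolation. Hence $u(t)$ has a weak limit $u_*\in\Hr$ as $t\to T_+$, and $\|u(t)-u_*\|_2\to0$. The function $|u|^4u$ is bounded in $L^{6/5}$ and converges locally in measure, so $E'(u(t))\to E'(u_*)$ weakly in $\dot H^{-1}$. Since $\LR{iE'(f),f}=0$ for all $f\in\dot H^1$,
\[
 \p_t\|u-u_*\|_2^2=2\LR{iE'(u),u-u_*}=-2\LR{iE'(u),u_*}\to0\qquad(t\to T_+).
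\]
Therefore
\begin{equation}\label{littleo}
 \|u(t)-u_*\|_2^2=o(T_+-t).
\end{equation}

In either case, fix $\beta>0$ and let $R_n=\beta|J_n|^{1/2}$. Then $\sup_{J_n}m_{R_n}(u-u_*)\to0$, by \eqref{tail} in the first case and by \eqref{littleo} in the second. Also $\|u_*\|_{L^6(r<R_n)}\to0$. By \eqref{ext}, uniformly on $J_n$,
\[
 \|u-u_*\|_6\le\|u\|_{L^6(r<R_n)}+o(1).
\]
Integrate \eqref{K+} over $J_n$ with $R=R_n$, and use the bound $|V_{R_n}(u)|\lesssim e^{2/\eta}\beta^2|J_n|$ from \eqref{V}. This yields
\[
 \limsup_{n\to\infty}\ \min_{t\in J_n}\|u(t)-u_*\|_6^2\lesssim\ep^{-1}\bigl(\eta+e^{2/\eta}\beta^2\bigr).
\]
The left side depends on neither $\beta$ nor $\eta$. Letting $\beta\to0$ and then $\eta\to0$, we find $t_n\in J_n$ with $u(t_n)\to u_*$ in $L^6$.

Assume that $\|u\|_{S(0,T_+)}=\infty$. For large $n$ there is $t_n'\in(0,t_n)$ with $\|u\|_{S(t_n',t_n)}=1$, and necessarily $t_n'\to T_+$. Apply Proposition \ref{out} to $u_n=u(t_n+\cdot)$, with $f=u_*$ and $a_n=t_n'-t_n$. Its last hypothesis holds, since $f=0$ if $T_+=\infty$ and $a_n\to0$ otherwise. We get $\|u\|_{S(t_n,T_+)}<\infty$ for some $n$, a contradiction. So $u$ scatters, by (C). This completes the proof of Proposition \ref{long}, and with it that of Theorem \ref{main}. \qed

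\section{Four sets of dynamics}\label{S:four}
It remains to prove Theorem \ref{four}. As in \cite{NR}, we perturb $W$ along the stable and unstable modes, which have not been needed so far. By \cite[Section 5]{DM}, there are $\mu>0$ and non-zero radial Schwartz functions $g_\pm$ with $i\cL g_\pm=\pm\mu g_\pm$. In particular $\LR{\cL g_\pm,g_\pm}=0$. If $g_\pm$ were orthogonal to $W$, then (B) would put it in the span of $iW$ and $\Lambda W$, on which $\cL$ vanishes. So $\LR{W^5,g_\pm}=(W,g_\pm)\ne0$, and we normalize $6\LR{W^5,g_\pm}=-1$.

Choose signs $s_+,s_-\in\{\pm1\}$, and put $v(t)=s_+e^{\mu t}g_++s_-e^{-\mu t}g_-$, so that $\p_tv=i\cL v$. For small $\beta>0$, let $u$ be the solution with $u(0)=W+\beta v(0)$. With $\ep=A\beta$ and $A$ a large absolute constant,
\begin{equation}\label{open1}
 E(u)<E(W)+\ep^2,\qquad|D(u(0))|<\ep .
\end{equation}
Since $\cX_\ep\subset B_{C\ep}(\cW)$, we have $|D|\le C'\ep$ on $\cX_\ep$ for an absolute constant $C'$. Fix $\tau$ with $e^{\mu\tau}>C'A+2$. On $[-\tau,\tau]$, the function $W+\beta v$ solves the equation up to an error $F$ with $\|\nabla F\|_{L^2_tL^{6/5}_x}=O(\beta^2)$. By (D), $u=W+\beta v+O(\beta^2)$ in $\dot H^1$ on this interval. Hence $D(u(t))=\beta(s_+e^{\mu t}+s_-e^{-\mu t})+O(\beta^2)$, and for small $\beta$
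\begin{equation}\label{open2}
 s_+D(u(\tau))>C'\ep,\qquad s_-D(u(-\tau))>C'\ep .
\end{equation}

The conditions \eqref{open1} and \eqref{open2} persist for all data in a neighborhood of $u(0)$ in $\Hr$. For each of the corresponding solutions, the interval $I_0$ contains $0$ but neither $\tau$ nor $-\tau$. So $\Theta=s_\pm$ for $\pm t\ge\tau$. By Theorem \ref{main}, the four choices of signs give open subsets of the four intersections. They lie in $\cH^{A\beta}$ with $\beta$ arbitrarily small, and they meet $L^2$ because $\Hr\cap L^2$ is dense in $\Hr$. \qed

\end{document}
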